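# Counting Stable Matchings in Large College Admissions Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

The core of a college admissions market is its set of stable matchings. Cores observed in practice are tiny. In the supply and demand model of Azevedo and Leshno, which allows general correlation among preferences and priorities, the fraction of students with several stable partners is known to vanish. Their actual number, and the number of stable matchings, have not been determined. We find the law of the whole core in this model when capacities are large. Up to an explicit error in total variation, the lattice of stable matchings is the lattice of states of Wilson's cycle-popping algorithm, run on the matrix $Q$ of diversion ratios between full colleges. With a fixed set of colleges and a mild regularity condition, the expected number of stable matchings is asymptotically $1/\det(I-Q)$. The number of students with several stable partners stays bounded, with limiting generating function $\det(I-Q)/\det(I-zQ)$. When students have an outside option and their choices are spread out, the approximation holds uniformly in the number of colleges.

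## 1 Introduction

Stable matching (Gale & Shapley, 1962) is the organizing principle of many centralized admission systems, including residency matches and public school choice. A market can have many stable matchings, and then the designer has to choose among them. Knuth (1976) asked how many there are on average. For $n$ men and $n$ women with uniform preferences the answer is asymptotically $e^{-1}n\log n$ (Pittel, 1989). Data look very different. In the American residency match, switching the proposing side changed the assignment of about one applicant in a thousand (Roth & Peranson, 1999).

Several theories explain why cores are small. They rely on short lists (Immorlica & Mahdian, 2005; Kojima & Pathak, 2009), on imbalance between the two sides (Ashlagi et al., 2017), or on large capacities (Azevedo & Leshno, 2016). The last model is a standard basis for empirical work, because it lets preferences and priorities be correlated in a general way.

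In that model the continuum limit typically has one stable matching, and all stable matchings of a finite market converge to it. Hence only $o(n)$ of the $n$ students have several stable partners. The continuum limit cannot tell whether this number is zero, bounded or polynomially large, and it does not count stable matchings. We answer these questions by studying the few students at the bottom of each admitted class. The paper makes three contributions.

**We identify the law of the lattice of stable matchings.** The only relevant feature of the market is its *diversion matrix*, which records where the marginal student of each college would go if rejected. The core can be coupled with cycle popping on this matrix, and the error is inversely proportional to capacity (Theorem 1).

**We remove the dependence on the number of colleges.** Under a spread condition on lists, the same description holds as soon as capacities are large, however many colleges there are (Theorem 2).

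**We answer Knuth's question for the Azevedo–Leshno model.** We obtain the limiting mean number of stable matchings and the limit law of the number of students with several stable partners (Theorem 3). Neither short lists nor imbalance is needed.

Table 1 lists the regimes.

| Number of colleges $C$ | Assumptions | Conclusion |
|---|---|---|
| small relative to capacity $q$ | LIP | coupling error $O(Cg^2/q)$ (Theorem 1) |
| arbitrary | LIP, OUT with $\kappa=O(1/C)$ | coupling error $O(1/q)$ (Theorem 2) |
| fixed | LIP, REG | limit law and moments (Theorem 3) |

*Table 1: Results for the core. The quantities $g$ and $\kappa$ are defined in Sections 3 and 2.3.*

**Notations.** We write $[C]=\{1,\dots,C\}$. For an integer vector $k$, let $|k|=\sum_c k_c$ and $z^k=\prod_c z_c^{k_c}$. Vectors are ordered coordinatewise. The principal submatrix of $P$ on $F$ is $P_F$, and $\rho(\cdot)$ is the spectral radius.

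Earlier work is discussed further in App A.1.

## 2 Review of College Admissions Markets

### 2.1 Finite Markets

There are $C$ colleges with capacities $q_c\ge1$. A student has a *type* $\theta=(\ell,e)$ with two parts.

- The *list* $\ell$ orders her acceptable colleges, best first.
- The *score* $e_c\in(0,1)$ is her priority at college $c$. Higher is better.

The market has $n$ students whose types are i.i.d. with law $\eta$. Under our assumptions there are almost surely no ties.

**Definition 1 (Core).** A matching $\mu$ assigns each student to a college on her list or to $0$ (unmatched), within capacities. A student and a college $c$ *block* $\mu$ if she prefers $c$ to her assignment and $c$ has a free seat or a student with a lower score. The *core* is the set of matchings that are not blocked, also called stable matchings.

Let $N$ be the number of stable matchings. Let $K$ be the number of students whose assignment is not the same in all of them.

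We use two classical facts (Gale & Shapley, 1962; Roth, 1986; see Roth & Sotomayor, 1990).

- There is a stable matching $\mu^*$ that every student weakly prefers to every stable matching.
- All stable matchings match the same students and give each college the same number of students. A college with a free seat gets the same students in all of them.

Let $F$ be the set of full colleges. For a stable $\mu$ and $c\in F$, let $k_c(\mu)$ be the number of students who are at $c$ in $\mu^*$ but not in $\mu$.

### 2.2 Cutoffs and Diversion Ratios

For cutoffs $p\in[0,1]^C$, the *demand* $d(\theta,p)$ is the first college $j$ on the list with $e_j>p_j$. For a listed college $c$, the *fallback* $d_c(\theta,p)$ is the first such college after $c$. Both equal $0$ if there is no such college. Aggregate demand is $D_c(p)=\eta\{d(\theta,p)=c\}$.

Let $r_c$ be the highest score at $c$ among the students who prefer $c$ to their assignment in $\mu^*$, with $r_c=0$ if there are none. Then $\mu^*(i)=d(\theta_i,r)$ for every student $i$, and $r_c=0$ for $c\notin F$.

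**Definition 2 (Diversion matrix).** If $D_c(p)>0$, let $\nu^x_{c,p}$ be the law of $(\ell,e_{-c})$ given $d(\theta,p)=c$ and $e_c=x$, extended to $x=p_c$ by continuity. Put
$$P(p)_{cj}=\nu^{p_c}_{c,p}\{d_c(\theta,p)=j\}.$$

Thus $P(p)_{cc}=0$, and for $j\ne c$,
$$P(p)_{cj}=-\frac{\partial D_j/\partial p_c}{\partial D_c/\partial p_c}.$$
This is the diversion ratio of demand theory.

### 2.3 Assumptions

The first assumption is in force throughout.

**Assumption 1 (LIP).** For each list $\ell$ of positive probability, the scores have a positive conditional density $f_\ell$ on $(0,1)^C$ with
$$|\log f_\ell(e)-\log f_\ell(e')|\le\Lambda\|e-e'\|_1.$$

LIP places no restriction on the law of the list. It allows scores to be correlated with one another and with the list. Under LIP the laws in Definition 2 are given by continuous densities, and $D_c(r)>0$ for all $c\in F$ almost surely.

The second assumption is used only in Theorem 2.

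**Assumption 2 (OUT).** Given all the scores and any nonempty initial segment of the list, the list ends there with probability at least $\delta>0$, and it continues with any specified college with probability at most $\kappa$.

Mixed logit preferences with an outside option satisfy OUT with $\kappa=O(1/C)$; see App A.2.

> **Problem.** Determine the distribution of the core, and in particular of $N$ and $K$, when capacities are large.

## 3 The Core of a Finite Market

### 3.1 Cycle Popping

Let $Q$ be a substochastic matrix on $F$. A *$Q$-stack system* is a family of independent *cards* $X_{c,i}$, for $c\in F$ and $i\ge1$. The card $X_{c,i}$ equals $j\in F$ with probability $Q_{cj}$, and otherwise equals an exit symbol $\partial$.

**Definition 3 (Balanced vectors).** A vector $k\in\mathbb Z_+^F$ is *balanced* if
$$\#\{(c,i): i\le k_c,\ X_{c,i}=j\}=k_j\qquad\text{for all }j\in F.$$
The set of balanced vectors is denoted $\mathcal B$.

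Think of the first card of each stack as an arrow. Wilson's (1996) algorithm repeatedly removes the cards of a directed cycle, exposing new ones. The balanced vectors are the states it can reach. The following facts are known in substance (Wilson, 1996; Marchal, 2000), and App B gives a short proof.

**Proposition 1.** Suppose $\rho(Q)<1$, and let $G=(I-Q)^{-1}$. Almost surely $\mathcal B$ is a finite lattice. Let $k^+$ be its largest element. For $z\in[0,1]^F$,
$$\mathbb E|\mathcal B|=\frac1{\det(I-Q)},\qquad \mathbb E\,z^{k^+}=\frac{\det(I-Q)}{\det(I-\operatorname{Diag}(z)Q)}.\tag{1}$$
Each $k_c^+$ is geometric on $\{0,1,\dots\}$ with mean $G_{cc}-1$.

We say that a stack system *describes the core* if two conditions hold. First, $\mu\mapsto k(\mu)$ is a bijection from the core onto $\mathcal B$. Second, all students weakly prefer $\mu$ to $\mu'$ exactly when $k(\mu)\le k(\mu')$. In that case
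$$N=|\mathcal B|,\qquad K=|k^+|.$$

### 3.2 Markets with Large Capacities

Condition on the outcome $(F,r)$ of student-proposing deferred acceptance. If $F$ is empty the core is a single matching, so assume it is not. Put
$$Q=P(r)_F,\qquad q=\min_{c\in F}q_c,\qquad g=\max_{c\in F}G_{cc},$$
where $g$ is defined when $\rho(Q)<1$.

**Theorem 1.** Suppose $\rho(Q)<1$. Conditionally on $(F,r)$, the market can be coupled with a $Q$-stack system that describes the core except with probability
$$5e^{2\Lambda}\,\frac{|F|\,g^2}{q}.$$
Proof in App C.3.

The stack of college $c$ is its admitted class, starting from the weakest student. Each student's card is her fallback. Removing a cycle of cards corresponds to eliminating a rotation in the sense of Irving & Leather (1986).

The difficulty is that $\mu^*$ depends on every type, so the admitted students are not obviously independent. We show that the optimality of $\mu^*$ is certified by at most one rejected student per college. Given these students, the others are independent with explicit laws (App C.2).

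### 3.3 Markets with Many Colleges

A school district can have more programs than seats per program, and then Theorem 1 is vacuous. Some colleges will have an atypical weakest student. Such a student matters only if she lies on a cycle, and OUT makes this unlikely.

**Theorem 2.** Let OUT hold, and put $L=C\kappa/\delta^3$. Then $\rho(Q)<1$ and $\mathbb E[\,|k^+|\mid F,r]\le L$. The coupling of Theorem 1 fails with conditional probability at most
$$\frac{8L\,e^{2\Lambda+2L}}{q}.$$
Proof in App C.4.

Suppose $\Lambda$ and $L$ stay bounded. Then $K$ is bounded in probability, and the joint law of $(N,K)$ is asymptotically that of $(|\mathcal B|,|k^+|)$, whenever capacities tend to infinity. They may do so arbitrarily slowly relative to $C$.

## 4 The Core in the Large-Market Limit

Now fix $C$ and $\eta$, and let $n\to\infty$ with $q_c/n\to S_c>0$. Cutoffs $p$ *clear the limit market* if $D_c(p)\le S_c$ for all $c$, with equality when $p_c>0$. Under LIP there is exactly one such vector $p^*$ (App C.5).

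Let $B=\{c:D_c(p^*)=S_c\}$ be the set of binding colleges, and let $P^*=P(p^*)_B$. Call $c\in B$ *degenerate* if $p^*_c=0$.

**Assumption 3 (REG).** $\rho(P^*)<1$.

**Theorem 3.** REG holds whenever at most one college is degenerate. Under REG, the following hold.

1. With probability tending to one, $F\subseteq B$. If no college is degenerate, then $F=B$ with probability tending to one.
2. The market can be coupled with a $P^*_{F\cap B}$-stack system that describes the core with probability tending to one.
3. Every moment of $N$ and of $K$ is bounded in $n$.

In particular, if $\mathbb P(F=B)\to1$, then
$$\mathbb E N\to\frac1{\det(I-P^*)},\qquad \mathbb EK\to\operatorname{tr}(I-P^*)^{-1}-|B|,\qquad \mathbb E z^K\to\frac{\det(I-P^*)}{\det(I-zP^*)}$$
for $z\in[0,1]$. Proof in App C.5.

When degenerate colleges leave $F$ random, the same formulas hold after averaging over $F$.

The formulas have a simple reading. Run a Markov chain on the full colleges, with the diversion ratios as transition probabilities. By Proposition 1, the limiting probability that college $c$ has more than one stable class is $1-1/G_{cc}$. This is the probability that the chain started at $c$ returns to $c$.

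**Example 1 (A balanced market with a bounded core).** There are two colleges with $n/2$ seats each. Lists are complete, and scores are independent, uniform and independent of lists. A student prefers college 1 with probability $a\in(1/2,1)$. Both colleges are always full, and $p^*=(1-\frac1{2a},\,0)$.

A marginal student at college 1 falls back to college 2, so $P^*_{12}=1$. Marginal students at college 2 have total density $(1-a)+ap_1^*=1/2$. Those who fall back to college 1 have density $(1-a)(1-p_1^*)$. Hence $P^*_{21}=(1-a)/a$.

In the limit the core is a chain and $K=2(N-1)$. The number $N$ is geometric on $\{1,2,\dots\}$ with mean $a/(2a-1)$.

**Example 2 (Symmetric colleges).** Take $C\ge2$ colleges, uniform complete lists and independent uniform scores. Let $S_c=(1-\alpha)/C$ with $0<\alpha<1$. All cutoffs equal $p=\alpha^{1/C}$.

Marginal students at a college have density $C^{-1}\sum_{m<C}p^m$, and those with no fallback have density $p^{C-1}$. The exit probability is therefore $u=C(1-p)p^{C-1}/(1-\alpha)$. The off-diagonal entries of $P^*$ equal $(1-u)/(C-1)$, so
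$$\lim_n\mathbb EN=\frac1u\Big(1+\frac{1-u}{C-1}\Big)^{-(C-1)}.$$
As $C\to\infty$ the right side tends to $e^{u_\infty-1}/u_\infty$, where $u_\infty=\alpha\log(1/\alpha)/(1-\alpha)$. This is the value Pittel (2017) obtained from Knuth's integral formula for uniform one-to-one markets with the same imbalance.

## 5 Future Directions

When $\rho(P^*)=1$, as in Example 1 with $a=1/2$, cycle popping does not terminate. A scaling limit for the core would then have to track how diversion ratios change as cutoffs rise. Our error bounds also require large capacities. For small capacities, the successive cards of one stack no longer have nearly the same law. Finally, LIP excludes priorities that are exactly shared across colleges, and it would be useful to cover markets where only some colleges share a lottery.

## References

Agarwal, N. and Somaini, P. Demand analysis using strategic reports: an application to a school choice mechanism. *Econometrica* 86, 2018.

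Arnosti, N. A continuum model of stable matching with finite capacities. arXiv:2205.12881, 2022.

Ashlagi, I., Kanoria, Y., and Leshno, J. Unbalanced random matching markets: the stark effect of competition. *J. Political Economy* 125, 2017.

Azevedo, E. and Leshno, J. A supply and demand framework for two-sided matching markets. *J. Political Economy* 124, 2016.

Gale, D. and Shapley, L. College admissions and the stability of marriage. *Amer. Math. Monthly* 69, 1962.

Gärtner, B. and Welzl, E. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25, 2001.

Gimbert, H., Mathieu, C., and Mauras, S. Two-sided matching markets with correlated random preferences. arXiv:1904.03890, 2019.

Immorlica, N. and Mahdian, M. Marriage, honesty, and stability. *SODA*, 2005.

Irving, R. and Leather, P. The complexity of counting stable marriages. *SIAM J. Comput.* 15, 1986.

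Knuth, D. *Mariages stables*. Presses de l'Université de Montréal, 1976.

Kojima, F. and Pathak, P. Incentives and stability in large two-sided matching markets. *Amer. Econ. Review* 99, 2009.

Le Jan, Y. *Markov Paths, Loops and Fields*. Springer, 2011.

Lee, S. Incentive compatibility of large centralized matching markets. *Rev. Econ. Studies* 84, 2017.

Lennon, C. and Pittel, B. On the likely number of solutions for the stable marriage problem. *Combin. Probab. Comput.* 18, 2009.

MacMahon, P. *Combinatory Analysis*, vol. 1. Cambridge University Press, 1915.

Marchal, P. Loop-erased random walks, spanning trees and Hamiltonian cycles. *Electron. Commun. Probab.* 5, 2000.

Pittel, B. The average number of stable matchings. *SIAM J. Discrete Math.* 2, 1989.

Pittel, B. On likely solutions of the stable matching problem with unequal numbers of men and women. arXiv:1701.08900, 2017.

Roth, A. On the allocation of residents to rural hospitals. *Econometrica* 54, 1986.

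Roth, A. and Peranson, E. The redesign of the matching market for American physicians. *Amer. Econ. Review* 89, 1999.

Roth, A. and Sotomayor, M. *Two-Sided Matching*. Cambridge University Press, 1990.

Schwartz, J. and Song, K. The law of large numbers for large stable matchings. arXiv:2101.00399, 2021.

Wilson, D. B. Generating random spanning trees more quickly than the cover time. *STOC*, 1996.

## A Omitted Main Text

### A.1 Related Work

**Counting stable matchings.** Pittel (1989) and Lennon & Pittel (2009) find the first two moments of $N$ in the uniform balanced marriage market. Pittel (2017) finds the mean in the uniform unbalanced market, and this is the closest counting result to ours. These papers use integral formulas specific to uniform preferences. We treat general type distributions with large capacities and obtain the law of the entire lattice.

**Small cores.** Immorlica & Mahdian (2005), Kojima & Pathak (2009) and Ashlagi et al. (2017) bound the chance that a rejection chain returns to its starting point. The return probability in Section 4 is an exact form of their idea. Lee (2017) and Gimbert et al. (2019) study correlated preferences in one-to-one markets.

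**Continuum models.** The model, the cutoff formulation, and the uniqueness and convergence of market-clearing cutoffs are due to Azevedo & Leshno (2016). Agarwal & Somaini (2018) prove asymptotic normality of cutoffs. Schwartz & Song (2021) prove concentration of matching frequencies, and Arnosti (2022) gives a continuum model with finite capacities. Stable matchings of one market differ at the scale $1/n$ in the cutoffs, which these results do not resolve.

**Techniques.** Stacks and cycle popping come from Wilson (1996). Determinant formulas for the popped cycles appear in Marchal (2000) and in the theory of loop soups (Le Jan, 2011). Conditioning on a small certifying subset of a sample, as in App C.2, is a familiar device in geometric optimization (Gärtner & Welzl, 2001).

### A.2 An Example Satisfying LIP and OUT

Let each student have a latent trait $\omega$ with an arbitrary law. Given $\omega$, draw her scores from a $\Lambda$-log-Lipschitz density. Independently, draw her list by sampling without replacement, with college weights in $[0,A/C]$ depending on $\omega$ and an outside option of weight 1. The list stops when the outside option is drawn.

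Mixtures preserve the log-Lipschitz bound, so LIP holds. Given $\omega$, OUT holds with $\delta=1/(1+A)$ and $\kappa=A/C$, and these bounds survive averaging over $\omega$. Hence $L=A(1+A)^3$ for every $C$.

## B Review of Cycle Popping

Let $\mathrm{Bal}(k)$ be the event that $k$ is balanced. Let $\mathrm{Acyc}(k)$ be the event that the map $c\mapsto X_{c,k_c+1}$ has no cycle in $F$. These events are independent. Besides Proposition 1 we will use
$$\{k^+=k\}=\mathrm{Bal}(k)\cap\mathrm{Acyc}(k),\qquad \mathbb P(\mathrm{Acyc}(k))=\det(I-Q).\tag{2}$$

*Proof of Proposition 1 and (2).* The probability of $\mathrm{Bal}(k)$ is the coefficient of $x^k$ in $\prod_c(\sum_jQ_{cj}x_j)^{k_c}$. MacMahon's (1915) master theorem says that these coefficients have generating function
$$\sum_k z^k\,\mathbb P(\mathrm{Bal}(k))=\frac1{\det(I-\operatorname{Diag}(z)Q)}.\tag{3}$$
Since $\rho(Q)<1$, the determinant has no zeros on a polydisc of radius greater than one. So the series converges at $z=\mathbf 1$. This gives $\mathbb E|\mathcal B|$ and shows that $\mathcal B$ is finite.

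Let $m_j(k)$ be the left side in Definition 3. It is increasing in $k$, and $\sum_jm_j(k)\le|k|$. If $k$ and $k'$ are balanced, then $m(k\vee k')\ge k\vee k'$, and summing the coordinates forces equality. So $\mathcal B$ contains $0$ and is closed under maxima. It is therefore a lattice.

Let $k$ be balanced. If the exposed cards $X_{c,k_c+1}$ contain a cycle, adding its indicator to $k$ gives a larger balanced vector. Conversely, suppose $k'\ge k$ is balanced and $k'\neq k$. The cards between $k$ and $k'$ all point into the support of $k'-k$, so the exposed cards contain a cycle. This proves the first part of (2).

The probability of $\mathrm{Acyc}(k)$ does not depend on $k$. Summing over $k$ and using (3) gives the second part of (2), and then (1).

Finally, set $z_j=1$ for $j\ne c$ in (1). The rank-one determinant formula gives
$$\mathbb Ez_c^{k_c^+}=\frac1{1+(1-z_c)(G_{cc}-1)},$$
which is the stated geometric law. ∎

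## C Proofs

### C.1 Deterministic Structure of the Core

For $c\in F$, list the students at $c$ in $\mu^*$ as $s_{c,1},\dots,s_{c,q_c}$, in increasing order of score at $c$. The *real card* of $s_{c,i}$ is her fallback at cutoffs $r$ if that fallback lies in $F$, and $\partial$ otherwise. Given a stable $\mu$, a *leaver* is a student whose assignments in $\mu$ and $\mu^*$ differ.

**Lemma 1.** Let $\mu$ be stable and $k=k(\mu)$.

1. Every student at $c$ in $\mu$ outscores every leaver from $c$. In particular, the leavers from $c$ are $s_{c,1},\dots,s_{c,k_c}$.
2. Leavers move within $F$, and each $j\in F$ receives exactly $k_j$ of them.
3. The real card $j$ of a leaver lies in $F$. If she outscores some student who is at $j$ in $\mu$, then she is at $j$ in $\mu$.

*Proof.* A leaver from $c$ prefers $c$ to her new assignment, so stability gives part 1. Part 2 follows from the classical facts in Section 2.1.

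For part 3, note first that every student at a college $j$ in $\mu$ has score above $r_j$. Indeed, if $r_j>0$, the student attaining $r_j$ prefers $j$ to her assignment in $\mu^*$, and hence to her assignment in $\mu$.

A leaver from $c$ therefore moves to a college after $c$ where her score exceeds the cutoff. So her fallback exists and is weakly better than her new college. If the two coincide, the fallback is in $F$ by part 2. If the fallback is strictly better, stability requires it to be full of students who outscore her. ∎

Fix $h\in\mathbb Z_+^F$ with $h_c<q_c$ for all $c$. Let $y_c$ be the score of $s_{c,h_c+1}$ at $c$ for $c\in F$, and let $y_j=0$ for $j\notin F$. Let $\sigma^h(c)$ be the fallback of $s_{c,h_c+1}$ at cutoffs $y$, replaced by $\partial$ if it is not in $F$.

**Lemma 2.** Suppose that

- (i) $h$ is balanced for the real cards;
- (ii) each $s_{c,i}$ with $i\le h_c$ has score above $y_j$ at her real card $j$;
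- (iii) $\sigma^h$ has no cycle.

For a balanced $k\le h$, let $\mu_k$ be obtained from $\mu^*$ by moving each $s_{c,i}$ with $i\le k_c$ to her real card. Then the matchings $\mu_k$ are exactly the stable matchings.

*Proof.* *Step 1. Each $\mu_k$ is stable.* Balance preserves all head counts. By (ii), every student at $c\in F$ in $\mu_k$ has score above $r_c$.

Suppose a student prefers $c$ to her assignment in $\mu_k$. If $c$ is not her college in $\mu^*$, then her score at $c$ is at most $r_c$. So $r_c>0$, and $c$ is full of students who outscore her. If $c$ is her college in $\mu^*$, then the students who stay outscore her, and by (ii) so do the newcomers. In neither case does she block.

*Step 2. There are no other stable matchings.* Let $\mu$ be stable, let $k=k(\mu)$, and put $T=\{c:k_c>h_c\}$. For $j\in F\setminus T$, the student $s_{j,h_j+1}$ stays at $j$. By (ii) and part 3 of Lemma 1,
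$$\text{a leaver } s_{c,i}\text{ with } i\le h_c \text{ and real card } j\in F\setminus T\text{ moves to } j.\tag{4}$$

By (i), exactly $\sum_{j\in F\setminus T}h_j$ of the students $s_{c,i}$ with $i\le h_c$ have a card in $F\setminus T$. At most $\sum_{c\in F\setminus T}(h_c-k_c)$ of them are not leavers. So at least $\sum_{j\in F\setminus T}k_j$ of them move into $F\setminus T$. By part 2 of Lemma 1, nobody else does.

Take $c\in T$. The leaver $s=s_{c,h_c+1}$ must then move to some $j\in T$. Since $s_{j,h_j+1}$ left $j$, the score of $s$ at $j$ exceeds $y_j$. So her fallback $j'$ at cutoffs $y$ exists and is weakly better than $j$.

If $j'\notin T$, then $j'$ has a free seat or keeps a student of score $y_{j'}$, and $(s,j')$ blocks $\mu$. Thus $\sigma^h$ maps $T$ into $T$, and (iii) forces $T=\emptyset$.

Now $k\le h$, and (4) says that every leaver moves to her card. Hence $k$ is balanced and $\mu=\mu_k$. ∎

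All students weakly prefer $\mu_k$ to $\mu_{k'}$ exactly when $k\le k'$.

### C.2 The Conditional Law of the Admitted Students

Let $R=\{c:r_c>0\}\subseteq F$. For $c\in R$, call the student $\beta(c)$ who attains $r_c$ the *witness* of $c$.

The *upper data* of a witness are her list up to and including her assignment in $\mu^*$, together with her scores at the colleges strictly before it. If she is unmatched, they are her whole list and her scores on it. Let $\mathcal G$ be the $\sigma$-field generated by $\mu^*$, $R$, $\beta$ and the upper data of the witnesses. It determines $(F,r)$.

**Lemma 3.** Given $\mathcal G$, the types are independent. A non-witness $i$ has law $\eta$ conditioned on $d(\theta,r)=\mu^*(i)$. A witness assigned to a college $c$ has law $\eta$ conditioned on her upper data and on $e_c>r_c$.

*Proof.* Fix an assignment $\mu$ that respects capacities, a set $R$ of its full colleges, and a map $\beta:R\to[n]$. Let $r_c$ be the score of $\beta(c)$ at $c$ for $c\in R$, and $0$ otherwise. Let $A$ be the event that

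- each $\beta(c)$ lists $c$ ahead of $\mu(\beta(c))$, and
- $d(\theta_i,r)=\mu(i)$ for all $i$.

On $A$, the matching $\mu$ is stable. Moreover, $R$ is the set of colleges that some student prefers to her assignment, and $\beta(c)$ is the best such student at $c$. Conversely, $A$ holds if $\mu^*=\mu$ with these witnesses.

**Claim.** On $A$, we have $\mu=\mu^*$ if and only if the map $c\mapsto\mu(\beta(c))$ has no cycle in $R$.

Suppose there is a cycle. Its witnesses are at distinct colleges, so they are distinct students. Move each such $\beta(c)$ to $c$. This preserves head counts and improves these students. Anyone who now prefers a college $c$ to her assignment has score at most $r_c$, so $c\in R$ is full and its students have scores at least $r_c$. As there are no ties, the new matching is stable. Hence $\mu\ne\mu^*$.

Conversely, suppose $\mu\ne\mu^*$. Let $T\neq\emptyset$ be the set of colleges that have a student in $\mu^*$ whom they lack in $\mu$. For $c\in T$, such a student prefers $c$ to her assignment in $\mu$. So $c\in R$ and her score is at most $r_c$.

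The assignment of $\beta(c)$ must then differ in $\mu$ and $\mu^*$, since otherwise $(\beta(c),c)$ blocks $\mu^*$. The two matchings match the same students and have the same head counts, so $\mu(\beta(c))\in T$. Thus $T$ contains a cycle, and the claim is proved.

The condition in the claim depends only on $(\mu,R,\beta)$. So the event that $\mu^*=\mu$ with witnesses $\beta$ is either null or equal to $A$ up to a null set.

Now fix the upper data of the witnesses, which fixes $r$. The remaining constraints in $A$ each involve a single student, and they are those in the statement. Conditioning independent types on a product event preserves independence. ∎

For a score $e_c>r_c$, define the *normalized score* $(e_c-r_c)/(1-r_c)$. Let $Z_{c,i}$ be the normalized score of $s_{c,i}$ at $c$.

**Lemma 4.** Condition on $\mathcal G$, and let $c\in F$ and $i\le q_c$.

1. The normalized score of each student at her own college has a density in $[e^{-\Lambda},e^\Lambda]$. So does the normalized score at $j$ under $\nu^{r_c}_{c,r}$, given that the fallback is $j$.
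2. $\mathbb EZ_{c,i}\le e^\Lambda i/q$. A given student at $c$ is among $s_{c,1},\dots,s_{c,i}$ with probability at most $e^{2\Lambda}i/q$.
3. If $x$ has normalized value $t$, then $\nu^x_{c,r}\ge e^{-2\Lambda t}\,\nu^{r_c}_{c,r}$ as measures.

*Proof.* In part 1, the only constraint on the score in question is that it exceeds its cutoff. Summing over lists and integrating over other scores preserves the log-Lipschitz bound. So the density on $(0,1)$ varies by a factor of at most $e^\Lambda$, and it integrates to one.

For part 2, the normalized scores can be coupled to lie below $e^\Lambda$ times independent uniform variables. The $i$-th smallest of $m$ uniforms has mean $i/(m+1)$, which gives the first bound.

For $i<q_c$, a student is among the lowest $i$ only if she is below the $i$-th smallest of the other $q_c-1$ scores. This has probability at most $e^\Lambda\cdot e^\Lambda i/q_c$. For $i=q_c$ the bound is trivial.

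For part 3, replacing $r_c$ by $x$ changes the unnormalized density of $(\ell,e_{-c})$ by a factor in $[e^{-\Lambda t},e^{\Lambda t}]$. The same holds for its total mass. ∎

### C.3 Proof of Theorem 1

We work conditionally on $\mathcal G$. The bounds depend only on $(F,r)$, so they also hold given $(F,r)$.

Let $w_c$ be the number of witnesses assigned to $c$, so that $\sum_cw_c\le|F|$. Put $\gamma=g-1$. By Proposition 1,
$$\mathbb Ek_c^+\le\gamma,\qquad \mathbb E\,k_c^+(k_c^++1)\le2\gamma g.\tag{5}$$

*Step 1. The coupling.* Reveal the score of each student in a full college at that college. This orders the stacks, and the remaining data of different students stay independent.

Independently of these scores, draw independent samples $\xi_{c,i}\sim\nu^{r_c}_{c,r}$ for $c\in F$ and $i\ge1$. Let $X_{c,i}$ be the fallback of $\xi_{c,i}$ at cutoffs $r$, replaced by $\partial$ if it is not in $F$. This is a $Q$-stack system.

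At each position $(c,i)$ with $i\le q_c$, toss an independent coin. It succeeds with probability $e^{-2\Lambda Z_{c,i}}$ if $s_{c,i}$ is not a witness, and it always fails if she is.

On success, give the student the data $\xi_{c,i}$. On failure, draw her data independently from the residual law, chosen so that her overall law is the one in Lemma 3. The residual law exists by part 3 of Lemma 4.

*Step 2. Faults.* Fix $k$ with $k_c<q_c$ for all $c$. Call a position $(c,i)$ *$k$-faulty* if

- its coin fails, or
- $X_{c,i}=j\in F$ and the normalized score of $\xi_{c,i}$ at $j$ is at most $Z_{j,k_j+1}$.

Condition on all the cards $X$. Lemma 4 and the inequality $2\Lambda\le e^\Lambda$ give three bounds.

- (a) Position $(c,i)$ holds a non-witness whose coin fails with probability at most $2\Lambda\,\mathbb EZ_{c,i}\le e^{2\Lambda}i/q$.
- (b) One of the first $i$ positions at $c$ holds a witness with probability at most $e^{2\Lambda}w_ci/q$.
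- (c) The second kind of fault occurs at a position with card $j$ with probability at most $e^\Lambda\,\mathbb EZ_{j,k_j+1}\le e^{2\Lambda}(k_j+1)/q$.

If $(c,k_c+1)$ is not $k$-faulty, then $\sigma^k(c)=X_{c,k_c+1}$.

Define three events, the last two on the complement of the first.

- $E_1$: $k_c^+\ge q_c$ for some $c$.
- $E_2$: some position $(c,i)$ with $i\le k_c^+$ is $k^+$-faulty.
- $E_3$: $\sigma^{k^+}$ has a cycle.

Outside these events, the real cards agree with $X$ up to $k^+$, and Lemma 2 applies with $h=k^+$. The stack system then describes the core.

*Step 3. The popped cards.* Markov's inequality gives $\mathbb P(E_1)\le|F|\gamma/q$.

Exactly $k_j^+$ of the cards up to $k^+$ point to $j$. So (a)–(c) and (5) give
$$\mathbb P(E_2)\le\frac{e^{2\Lambda}}q\sum_{c\in F}\mathbb E\Big[\tfrac32k_c^+(k_c^++1)+w_ck_c^+\Big]\le\frac{4e^{2\Lambda}|F|\gamma g}q.$$
Together,
$$\mathbb P(E_1\cup E_2)\le\frac{5e^{2\Lambda}|F|\gamma g}{q}.\tag{6}$$

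*Step 4. The exposed cards.* The event $\mathrm{Bal}(k)$ is independent of the revealed scores and of all variables at the positions $(c,k_c+1)$. By (2),
$$\mathbb P(E_3)=\sum_{k}\frac{\mathbb P(k^+=k)}{\det(I-Q)}\;\mathbb P\big(\mathrm{Acyc}(k),\ \sigma^k\text{ has a cycle}\big),\tag{7}$$
where the sum is over $k$ with $k_c<q_c$ for all $c$. On the last event, some college $c$ on a cycle of $\sigma^k$ has a $k$-faulty position $(c,k_c+1)$.

Given the cards, with $X_{c,k_c+1}=j$, this position is faulty with probability at most
$$\phi_c(k,j)=\frac{e^{2\Lambda}}q\big[(1+w_c)(k_c+1)+(k_j+1)\big],$$
where we set $k_\partial=0$. For any fixed cards $(j_c)_{c\in F}$,
$$\sum_k\mathbb P(k^+=k)\sum_{c\in F}\phi_c(k,j_c)\le\frac{3e^{2\Lambda}|F|g}q.\tag{8}$$

The law of the exposed cards does not depend on $k$, and they are acyclic with probability $\det(I-Q)$. Hence (7) and (8) give $\mathbb P(E_3)\le3e^{2\Lambda}|F|g/q$.

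Adding (6) and using $5\gamma+3\le5g$ proves the theorem. ∎

### C.4 Proof of Theorem 2

*Step 1. Consequences of OUT.* Condition on any information about a student's scores and her list up to $c$. Her list ends at $c$ with probability at least $\delta$. It contains a given college after $c$ with probability at most $\kappa\sum_{t\ge0}(1-\delta)^t=\kappa/\delta$.

So $Q$ has row sums at most $1-\delta$ and entries at most $\kappa/\delta$. In particular $\rho(Q)<1$.

The return probability $\pi_c$ of the chain $Q$ satisfies both $\pi_c\le\kappa/\delta^2$ and $\pi_c\le1-\delta$. Thus $G_{cc}-1=\pi_c/(1-\pi_c)\le\kappa/\delta^3$. It follows that
$$\mathbb E|k^+|\le|F|\gamma\le L,\qquad g\le e^L,$$
and that
$$-\log\det(I-Q)=\sum_{m\ge1}\frac{\operatorname{tr}Q^m}m\le\operatorname{tr}(G-I)\le L.$$

*Step 2. A better bound on $E_3$.* Fix $k$, and condition on $\mathcal G$ and the revealed scores. The variables at the positions $(c,k_c+1)$ are independent across $c$. By Lemma 3 and Step 1, each arrow $\sigma^k(c')$ equals $\partial$ with probability at least $\delta$, and equals a given college with probability at most $\kappa/\delta$. This holds for witnesses as well.

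Reveal the variables at $(c,k_c+1)$. They determine $\sigma^k(c)$ and whether the position is faulty. Now follow the arrows from $\sigma^k(c)$, revealing each on its first visit. The path returns to $c$ with probability at most
$$\frac\kappa\delta\sum_{t\ge0}(1-\delta)^t=\frac{\kappa}{\delta^2}.$$
Therefore
$$\mathbb P\big(\mathrm{Acyc}(k),\ \sigma^k\text{ has a cycle}\big)\le\frac\kappa{\delta^2}\sum_{c\in F}\mathbb E\,\phi_c(k,X_{c,k_c+1}).$$
By (7) and (8),
$$\mathbb P(E_3)\le\frac{\kappa}{\delta^2\det(I-Q)}\cdot\frac{3e^{2\Lambda}|F|g}{q}\le\frac{3Le^{2\Lambda+2L}}q.$$

By (6), the other two events have probability at most $5Le^{2\Lambda+L}/q$. Adding the two bounds proves the theorem. ∎

### C.5 Proof of Theorem 3

Steps 1 and 2 adapt arguments of Azevedo & Leshno (2016) to our assumptions. Constants below do not depend on $n$.

*Step 1. Clearing cutoffs are unique.* Let $p$ and $p'$ both clear the limit market, and suppose $T=\{c:p_c<p'_c\}$ is nonempty.

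A type whose demand at $p'$ lies in $T$ also has demand in $T$ at $p$. Also,
$$\sum_{c\in T}D_c(p)\le\sum_{c\in T}S_c=\sum_{c\in T}D_c(p').$$
So the types whose demand lies in $T$ at $p$ but not at $p'$ form a null set. Moreover, $D_c(p)>0$ for some $c\in T$.

For this $c$, some list of positive probability contains $c$ and has $p_j>0$ for all $j$ before $c$. Consider the types with this list and with

- $p_c<e_c<p'_c$,
- $e_j<p_j$ for all $j$ before $c$, and
- $e_j<p'_j$ for all $j\in T$.

They have positive mass by LIP. They demand $c$ at $p$, and they demand no college of $T$ at $p'$. This is a contradiction. By symmetry $p=p'$.

*Step 2. Cutoffs concentrate.* Each set $\{\theta:d(\theta,p)=c\}$ is a union, over finitely many lists, of boxes of scores. These sets form a Vapnik–Chervonenkis class. So for each $\varepsilon>0$, empirical demand is uniformly within $\varepsilon$ of $D$, except with probability exponentially small in $n$.

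On that event, for large $n$, we have $D_c(r)\le S_c+2\varepsilon$ for all $c$. We also have $D_c(r)\ge S_c-2\varepsilon$ for $c\in F$, and in particular when $r_c>0$.

Since $D$ is continuous, every limit point of such vectors as $\varepsilon\to0$ clears the limit market. Hence $p^*$ exists. For any neighbourhood $U$ of $p^*$, the event
$$r\in U,\qquad \{c:p_c^*>0\}\subseteq F\subseteq B\tag{9}$$
fails with exponentially small probability. This proves part 1.

*Step 3. The condition for REG.* Let $c\in B$. Under $\nu^{p_c^*}_{c,p^*}$, there is positive probability that $e_j<p_j^*$ for every $j\ne c$ with $p_j^*>0$. The fallback is then outside $B$, or it is a degenerate college other than $c$.

If at most one college is degenerate, the chain $P^*$ therefore exits within two steps with positive probability from every state. So $\rho(P^*)<1$.

*Step 4. Convergence in law.* The matrix $P(p)_B$ is continuous at $p^*$. Choose $U$ so that on $U$ its spectral radius is below one and $(I-P(p)_B)^{-1}$ is bounded. Passing to a principal submatrix can only decrease the entries of this inverse. So on (9) the quantity $g$ is bounded, and the error in Theorem 1 is $O(1/n)$.

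By (2), the set $\mathcal B$ is determined by the cards up to position $k_c^++1$ in each stack. Since $r\to p^*$ in probability, the $P(r)_F$-stacks and the $P^*_F$-stacks can be coupled to agree on any fixed number of cards with probability tending to one. The vector $k^+$ of the latter system is tight. This proves part 2.

*Step 5. Moments.* Work on (9), conditionally on $\mathcal G$. By (2), one layer of $P^*_F$-cards is acyclic with positive probability. So there is an acyclic map $c\mapsto j(c)\in F\cup\{\partial\}$ in which each card $j(c)$ has positive probability.

Call a student at $c$ *useful* if her real card is $j(c)$ and, when $j(c)\in F$, her normalized score at $j(c)$ exceeds $1/2$. Shrink $U$ if necessary. By Lemmas 3 and 4, given the students' scores at their own colleges, each non-witness is useful independently with probability at least some $a_0>0$.

There are at most $C$ witnesses. By the Chernoff bound, there is an integer $A$ with the following property. For all $m\ge1$ with $Am\le q_c$, the first $Am$ positions at $c$ hold at least $m$ useful students, except with probability $e^{-m}$.

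Part 1 of Lemma 4 and the Chernoff bound also give a constant $a_1>0$ such that $Z_{j,i}\le1/2$ for all $j\in F$ and $i\le a_1n$, except with exponentially small probability.

Let $\mu$ be stable, and apply Lemma 1.

- If $j(c)=\partial$, no useful student leaves $c$.
- If $j(c)=j\in F$ and $k_j(\mu)<m\le a_1n$, then $s_{j,m}$ stays at $j$. Every useful leaver from $c$ outscores her and so moves to $j$. Hence fewer than $m$ useful students leave $c$.

In both cases $k_c(\mu)<Am$, provided the first $Am$ positions at $c$ hold $m$ useful students.

Induct along the map $j(\cdot)$, starting from the colleges mapped to $\partial$. For $A^Cm\le a_1n$, this gives $k_c(\mu)<A^Cm$ for all $c$ and all stable $\mu$, outside the exceptional events. Including the failure of (9),
$$\mathbb P(K\ge CA^Cm)\le Ce^{-m}+O(e^{-a_2n})$$
for some $a_2>0$. Since $K\le n$, every moment of $K$ is bounded.

A stable matching is determined by the lowest admitted student at each full college. That student is either one of the $K$ students with several stable partners, or the lowest student who is at that college in every stable matching. Hence $N\le(K+1)^C$, which proves part 3.

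Parts 2 and 3 give convergence of the means. The displayed limits follow from Proposition 1. ∎
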